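\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iu}{\mathtt{i}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\emph{\underline{#1}}\,:}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{result*}{Main result}

\begin{document}
\title{The stability threshold for hysteretic phase interfaces\\ in a mean-field model with inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
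We consider non-identical bistable particles with a trilinear constitutive law and a prescribed mean. Herrmann and Niethammer showed that the traveling waves of this system have unstable eigenvalues if the inhomogeneity satisfies $\delta<2$ and the relaxation time $\tau$ is small. We determine the nonlinear stability for all parameters outside one critical surface. For $\delta\ge2$ every wave is globally exponentially stable. For $\delta<2$ the stability changes exactly once as $\tau$ decreases, and a stable wave need not attract all solutions. We also prove convergence to the rate-independent model with the optimal rate $\tau\ln(1/\tau)$ and identify the next order. A moving interface is a modulated wave for $\delta>2$ and performs explicit stick-slip cycles for $\delta<2$.
\end{abstract}

\noindent Keywords: \emph{hysteretic phase interfaces, nonlinear stability of traveling waves, delayed feedback}

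\noindent MSC (2020): 34C55, 34K20, 35C07, 74N30

{\scriptsize\tableofcontents}

\section{Introduction}

When a large ensemble of bistable units is loaded slowly, the units change their phase one after another and the macroscopic response is hysteretic. This mechanism underlies the derivations of rate-independent plasticity from viscous snap-springs in \cite{PT05,MT12}. If the spinodal region has positive width, each unit needs some time to cross it, and the phase interface can oscillate even though the load grows steadily.

Herrmann and Niethammer \cite{HN23} traced these oscillations to a spectral instability of traveling waves. In this paper we show exactly when the instability occurs, prove the corresponding nonlinear statements, and describe the motion that replaces an unstable wave when the relaxation time is small.

\subsection{The mean-field model}

The state $x(t,p)$ of the particle $p\in I=[0,1]$ evolves by
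\begin{align}\label{Model}
\tau\,\partial_t x=\si(t)+\delta\,(p-\tfrac12)-H'(x),\qquad H'(x)=x-\sgn_\ka(x),
\end{align}
where $\tau,\delta>0$, $0<\ka<1$, and $\sgn_\ka(x)=\max\{-1,\min\{1,x/\ka\}\}$. The mean-field $\si$ enforces the constraint $\int_0^1x\dd p=\ell(t)$. If the constraint holds at $t=0$, it is equivalent to
\begin{align}\label{MeanField}
\si=f-1+2\xi,\qquad f=\ell+\tau\dot\ell,\qquad
\xi=\tfrac12-\tfrac12\int_I\big(\sgn_\ka(x)-\sgn(p-\tfrac12)\big)\dd p .
\end{align}
We call $\xi$ the interface position and $f$ the forcing, and we abbreviate
\begin{align*}
a=\frac{1-\ka}{\ka},\qquad G=\frac2\delta .
\end{align*}

A wave leaves $[0,1]$ in finite time. As in \cite{HN23}, we therefore study stability on $I=\R$, where we prescribe $f$ and require $x-\delta p$ to be bounded and measurable. The right hand side of \eqref{Model}+\eqref{MeanField} is then locally Lipschitz and of linear growth in the supremum norm $\|\cdot\|$, so solutions are unique and global. Their restrictions solve the problem on $[0,1]$ as long as $x\le-\ka$ for $p<0$ and $x\ge\ka$ for $p>1$.

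The model goes back to Mielke and Truskinovsky \cite{MT12}, who treat finitely many particles in the bilinear case $\ka=0$ and justify a rate-independent continuum limit. For $\ka>0$, the paper \cite{HN23} constructs the traveling waves, reduces their spectrum to transcendental equations, and finds unstable eigenvalues for $\delta<2$ and all sufficiently small $\tau$. Stability is supported there by numerical evidence, while the approximation by modulated waves and the description of breathing interfaces are left open. We know of no later result on these questions. Related phenomena in other models include the emergence of play operators in fast-slow ODEs \cite{KM17} and stick-slip motion below a critical velocity in mean-field depinning \cite{RR26}.

\subsection{Traveling waves and the limit model}\label{sect:Limit}

For each speed $\Om\neq0$, \cite[Theorem 1]{HN23} provides an increasing traveling wave $x_\TW$ and its translates. It solves \eqref{Model}+\eqref{MeanField} on $\R$ with an affine forcing of slope $-(2+\delta)\Om$. We call the wave \emph{exponentially stable} if there are $C,c>0$ such that
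\begin{align}\label{DefStab}
\|x(t)-x_\TW(t)\|\le C e^{-ct}\,\|x(0)-x_\TW(0)\|\qquad\text{for all } t\ge0
\end{align}
holds for each solution with the same forcing and a small initial distance. The stability is \emph{global} if no smallness is needed. The wave is \emph{unstable} if it is not stable in the sense of Lyapunov. No shift appears in \eqref{DefStab} because the forcing fixes the position of the wave.

The formal limit for $\tau=0$ can be written with the play operator $\mathcal P$, see \cite[Chapter 2]{BS96}. Given a continuous input $w$ and an initial value, $Z=\mathcal P[w]$ is the unique continuous function with $|w-Z|\le1-\ka$ that is nondecreasing on each interval where $w-Z>-(1-\ka)$ and nonincreasing on each interval where $w-Z<1-\ka$. For equal initial values, $\mathcal P$ is nonexpansive in the supremum norm. Let $F$ be the projection of $\R$ onto $[-\delta/2,\delta/2]$. The limit model of \cite{HN23} then reads
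\begin{align}\label{Limit}
Z_0+G\,F(Z_0)=\mathcal P[\ell],\qquad \xi_0=\tfrac12-F(Z_0)/\delta,\qquad \si_0=\ell-1+2\xi_0 .
\end{align}
In particular, the interface can move to the left only if $\si_0+\delta(\xi_0-\tfrac12)=1-\ka$.

\subsection{Main result and discussion}

\begin{result*}
Let $0<\ka<1$.
\begin{enumerate}
\item For $\delta\ge2$ the traveling waves are globally exponentially stable for all $\tau>0$ and $\Om\ne0$. The same holds for $\delta<2$ if $\tau|\Om|\ge2(2-\delta)/\delta^2$.
\item For $0<\delta<2$ there is a number $0<c_*(\ka,\delta)<\infty$ such that the waves are exponentially stable if $\tau|\Om|>c_*$ and unstable if $\tau|\Om|<c_*$. Moreover,
\begin{align}\label{Asymp}
\ln\frac1{c_*}=\pi\,\sqrt{\frac{2+a^2}{2-\delta}}\;\big(1+o(1)\big)\qquad\text{as }\delta\uparrow2 .
\end{align}
\item For every $\delta>0$, the solutions on $[0,1]$ with quasi-stationary initial data and Lipschitz constraint satisfy $|\si-\si_0|+|\xi-\xi_0|=O(\tau\ln(1/\tau))$ uniformly in time. After a transversal depinning under smooth loading, they follow a modulated traveling wave if $\delta>2$. If $\delta<2$, they perform stick-slip cycles with asymptotic period $(1+2/\delta)\,a^{-1}\tau\ln(1/\tau)$.
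\end{enumerate}
\end{result*}

The second part cannot be strengthened to global stability, since for some parameters a stable wave coexists with persistent oscillations. We do not decide the nonlinear stability at $\tau|\Om|=c_*$, the exact range of global stability for $\delta<2$, or the validity of the modulation ansatz for $\delta=2$.

All three parts reflect that the mean-field is a delayed negative feedback with gain $G$. The particles respond monotonically to $\si$, and adding a constant to $\si$ only translates the state. The response is therefore nonexpansive, as in the lemma of Crandall and Tartar \cite{CT80}, and $G<1$ is a small-gain condition in the spirit of \cite{AS03}. For $G>1$ the outcome depends on the delay, which is the time a particle spends in the spinodal region.

Section \ref{sect:Stab} proves the first two parts in Theorems \ref{Thm:Global} and \ref{Thm:Threshold} and gives the example of coexistence in Theorem \ref{Thm:Coex}. The key step for the threshold is Lemma \ref{Lem:Cross}, which shows that eigenvalues cross the imaginary axis in one direction only. The third part is made precise in Theorems \ref{Thm:Delay} and \ref{Thm:Regimes} in Section \ref{sect:Small}.

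\section{Nonlinear stability of traveling waves}\label{sect:Stab}

\subsection{The phase variable}

With $s=t/\tau$, $q=\delta(p-\frac12)$ and $\Pi=\delta(\frac12-\xi)$ the model becomes
\begin{align}\label{Fast}
\partial_s x=\si+q-x+\sgn_\ka(x),\qquad \si=f-G\,\Pi,\qquad \Pi=\tfrac12\int\big(\sgn_\ka(x)-\sgn(q)\big)\dd q .
\end{align}
A prime on a function of time means $\mathrm d/\mathrm ds$. The system is invariant under a simultaneous sign change of $x,q,\si,f$, so we assume $\Om<0$ and set $v=\tau\delta|\Om|$.

The wave from \cite{HN23} is $x_\TW=X(y)$ with $y=q+\si_\TW(s)$ and $\si_\TW'=v$. Its profile solves $vX'=y-H'(X)$, and $X(y)=y-1-v$ for $y\le y_-:=1-\ka+v$. The slope $V(r)=X'(y_-+vr)$ satisfies $V'=1-H''(X)V$. Hence $V=1$ for $r\le0$ and
\begin{align}\label{Slope}
V(r)=\frac{(1+a)e^{ar}-1}{a}\quad(0\le r\le T),\qquad V(r)=1+(\La-1)e^{T-r}\quad(r\ge T),
\end{align}
where the spinodal passage time $T$ and the maximal slope $\La=V(T)$ are given by
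\begin{align}\label{DefT}
K_0(T):=\int_0^Te^{ar}(1+T-r)\dd r=\frac{2\ka}{v},\qquad \La=1+T+\frac{2(1-\ka)}v .
\end{align}
The map $T\mapsto v$ is a decreasing bijection of $(0,\infty)$. The function $X'$ is Lipschitz with $1\le X'\le\La$, and $T<K_0(T)$ gives $\La<1+2/v$.

The function $\rho=\frac12(\sgn_\ka\circ X)'$ equals $X'/(2\ka)$ on $(y_-,y_-+vT)$ and vanishes elsewhere. It is a probability density with total variation $\La/\ka$, so
\begin{align}\label{BV}
\int_\R\sup_{|z|\le M}|\rho(y+z)-\rho(y)|\dd y\le 2M\La/\ka\qquad\text{for all }M\ge0 .
\end{align}
If $\bar y$ denotes its mean, the wave has $\Pi=\si_\TW-\bar y$ and the forcing $f_\TW=(1+G)\si_\TW-G\bar y$.

We measure perturbations horizontally.

\begin{lemma}\label{Lem:Phase}
Let $x$ solve \eqref{Fast} on $\R$, set $u=\si-\si_\TW$, and define $h(s,q)$ by $x=X(y+h)$. Then $\|h\|\le\|x-x_\TW\|\le\La\|h\|$ and
\begin{align}\label{Phase}
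\partial_s h=\frac{u-h}{X'(y+h)},\qquad u=f-f_\TW-G\,N[h],
\end{align}
where the functional $N$ satisfies
\begin{align}\label{PropN}
\inf h\le N[h]\le\sup h,\qquad \Big|N[h]-\int\rho\,h\dd y\Big|\le\frac{2\La}{\ka}\|h\|^2 .
\end{align}
\end{lemma}
\begin{proof}
The norms are comparable since $1\le X'\le \La$. The profile equation turns \eqref{Fast} into
$X'(y+h)(v+\partial_sh)=u-h+vX'(y+h)$. This gives \eqref{Phase} with
\begin{align*}
N[h]=\tfrac12\int\big(\sgn_\ka X(y+h)-\sgn_\ka X(y)\big)\dd y=\int\!\!\int_0^{h}\rho(y+z)\dd z\dd y .
\end{align*}
The functional $N$ is monotone and maps each constant to itself, which proves the first part of \eqref{PropN}. The second part follows from \eqref{BV}.
\end{proof}

\subsection{Global stability}

\begin{theorem}\label{Thm:Global}
The wave is globally exponentially stable if $(2-\delta)\La<2$. This holds in particular if $\delta\ge2$ or $\tau|\Om|\ge2(2-\delta)/\delta^2$.
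\end{theorem}
\begin{proof}
The last claim follows from $\La<1+2/v$. The hypothesis is equivalent to $(\La-1)(G-1)<1$, so each $\beta$ slightly below $\min\{1,1/G\}$ satisfies
\begin{align}\label{Beta}
G\beta<1,\qquad(\La-1)(G-\beta)<1+\beta .
\end{align}
\step{Lyapunov function} Let $f=f_\TW$, $A=\sup h$, $B=-\inf h$, and
\begin{align*}
E=\max\big\{(1+\beta)A,\;(1+\beta)B,\;A+B\big\}.
\end{align*}
Then $\|h\|\le E\le2\|h\|$, and \eqref{PropN} gives $-GA\le u\le GB$. Put $\psi(z)=z/\La+(1-1/\La)z_+$. By \eqref{Phase} we have $h(s+\eps)\le h+\eps\,\psi(u-h)+o(\eps)$ uniformly in $q$, and $h\mapsto h+\eps\,\psi(u-h)$ is increasing for $0<\eps<1$. The same applies to $-h$, so the upper right Dini derivatives obey
\begin{align*}
D^+A\le\psi(u-A),\qquad D^+B\le\psi(-u-B).
\end{align*}
\step{Decay} If $E=(1+\beta)A$, then $A\geq0$ and $B\le\beta A$. Hence $u\le G\beta A$ and $D^+A\le-(1-G\beta)A/\La$. The case $E=(1+\beta)B$ is symmetric.

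If $E=A+B$, then $A$ and $B$ lie between $\beta E/(1+\beta)$ and $E/(1+\beta)$. The numbers $u-A$ and $-u-B$ are thus at most $(G-\beta)E/(1+\beta)$. Their sum is $-E$, so at most one of them is positive, and
\begin{align*}
D^+(A+B)\le-\frac{E}{\La}\Big(1-\frac{(\La-1)(G-\beta)_+}{1+\beta}\Big).
\end{align*}
By \eqref{Beta} we conclude $D^+E\le-cE$ with some $c>0$. This gives \eqref{DefStab} with $C=2\La$.
\end{proof}

\paragraph{Remark} The initial data need not be monotone or continuous. The proof also applies if $\sgn_\ka$ is replaced by any nondecreasing Lipschitz function that equals $\pm1$ near $\pm\infty$, provided that the profile satisfies $1\le X'\le\La$.

\subsection{From the spectrum to the nonlinear dynamics}

For $\re\la>-1$ we define $D(\la,T)=K_0(T)/G+K(\la,T)$, where
\begin{align}\label{DefK}
K(\la,T)=\int_0^Te^{(a-\la)r}\Big(\frac1{1+\la}+T-r\Big)\dd r=\frac{(1+a)\big(e^{(a-\la)T}-1\big)}{(1+\la)(a-\la)^2}-\frac{T}{a-\la}.
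\end{align}
The equation $D=0$ is the eigenvalue condition for $S_+$ in \cite[Theorem 2]{HN23}, written in the fast time and without the spurious root $\la=a$. It has no real solution. Moreover, $K\to0$ as $|\la|\to\infty$ in $\re\la\ge-\frac12$, locally uniformly in $T$, so this half-plane contains only finitely many zeros.

\begin{lemma}\label{Lem:Lin}
The wave is exponentially stable if $D(\cdot,T)$ has no zero with $\re\la\ge0$. It is unstable if there is a zero with $\re\la>0$.
\end{lemma}
\begin{proof}
\step{Renewal equation} We regard $h$ as a function of $(s,y)$. By Lemma \ref{Lem:Phase},
\begin{align}\label{LinEq}
\partial_sh+v\,\partial_yh=\frac{\tilde u-h}{X'(y)}+n,\qquad\tilde u=-G\int\rho\,h\dd y
\end{align}
holds along characteristics with $\|n\|\le C\|h\|^2$. Let $\mathcal S(s)$ be the solution operator of $\partial_sh+v\partial_yh=-h/X'$. Its norm is at most $e^{-s/\La}$. Duhamel's formula gives
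\begin{align}\label{Duhamel}
h(s)=g(s)+\int_0^s\tilde u(s')\,\mathcal S(s-s')\frac1{X'}\dd s',\qquad g(s)=\mathcal S(s)h(0)+\int_0^s\mathcal S(s-s')n(s')\dd s' .
\end{align}
Thus $\tilde u+G\,k*\tilde u=-G\int\rho\,g\dd y$ with $k(s)=\int\rho\,\mathcal S(s)(1/X')\dd y$.

For $\re\la>-1/\La$, the function $h_\la=\int_0^\infty e^{-\la s}\mathcal S(s)(1/X')\dd s$ is bounded and solves $\la h_\la+vh_\la'=(1-h_\la)/X'$. The product $W=X'h_\la$ therefore solves $\la W+vW'=1-H''(X)W$. Boundedness forces $W=1/(1+\la)$ for $y\le y_-$, and hence
\begin{align*}
W(y_-+vr)=\frac{e^{(a-\la)r}}{1+\la}+\int_0^re^{(a-\la)r'}\dd r'\qquad\text{for }0\le r\le T .
\end{align*}
Integrating over $r$, we find that the Laplace transform of $k$ is $\hat k=\int\rho\,h_\la\dd y=K/K_0$. So $1+G\hat k$ and $D$ have the same zeros.

\step{Linear estimate} The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS90} states that a kernel in $L^1(0,\infty)$ has an integrable resolvent if its Laplace transform omits the value $-1$ in $\re\la\ge0$. Suppose that $\beta>-1/\La$ and that $D$ has no zero with $\re\la\ge\beta$. We apply the theorem to $Ge^{-\beta s}k(s)$ and insert the resulting bound for $\tilde u$ into \eqref{Duhamel}. For every solution of \eqref{LinEq} with any source $n$ this gives
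\begin{align}\label{LinEst}
e^{-\beta s}\|h(s)\|\le C\Big(\|h(0)\|+\int_0^se^{-\beta s'}\|n(s')\|\dd s'\Big).
\end{align}
\step{Stability} Here we can take $\beta<0$. The function $m=e^{-\beta s}\|h\|$ satisfies $m(s)\le Cm(0)+C\int_0^se^{\beta s'}m^2\dd s'$. By continuity, $m\le2Cm(0)$ for all times if $m(0)$ is small.

\step{Instability} We use the standard bootstrap argument, see for instance \cite{GS95}. Let $\la$ be a zero with maximal real part $\mu>0$. Then $h_{\rm lin}=\eps\re(e^{\la s}h_\la)$ solves \eqref{LinEq} with $n=0$ and $\tilde u=\eps\re e^{\la s}$. Let $h$ be the nonlinear solution with the same initial data. As long as $\|h-h_{\rm lin}\|\le\eps e^{\mu s}$, estimate \eqref{LinEst} for the difference with $\beta=\frac32\mu$ yields $\|h-h_{\rm lin}\|\le C_1\eps^2e^{2\mu s}$. This bound therefore persists while $\eps e^{\mu s}\le\theta:=1/(2C_1(1+G))$. At the last multiple $s$ of $\pi/|\im\la|$ in that range we have $\|h_{\rm lin}\|\ge\eps e^{\mu s}/G$, and hence $\|h\|\ge\theta\,e^{-\mu\pi/|\im\la|}/(2G)$. This lower bound does not depend on $\eps$.
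\end{proof}

\subsection{Crossing direction of the eigenvalues}

As is customary for delay equations, we follow the zeros of $D$ across the imaginary axis. We fix $\ka$ and $\delta$, so increasing $T$ means decreasing $\tau|\Om|$.

\begin{lemma}\label{Lem:Cross}
Every purely imaginary zero of $D(\cdot,T)$ is simple and satisfies $\re(\mathrm d\la/\mathrm dT)>0$.
\end{lemma}
\begin{proof}
By conjugation we may assume $z:=\la T=\iu\nu$ with $\nu>0$. We set
\begin{gather*}
\al=aT,\qquad \eta=\frac{GT^2}{K_0},\qquad\gamma=\frac{T(1+T)}{K_0},\qquad m=\al^2+\nu^2,\qquad\varphi=\arctan\frac\nu T,\\
r=\frac1{T^2+\nu^2},\qquad b=Tr,\qquad S=\nu^2r=\sin^2\varphi,\qquad g=1+2b+r,\qquad\zeta=\frac1{T+z}=b-\iu\nu r .
\end{gather*}
\step{Reduction to an inequality} Let $Q=T+(a-\la)K$. From \eqref{DefK} we get
\begin{align}\label{IdQ}
(1+\la)(a-\la)Q=(1+a)\big(e^{(a-\la)T}-1\big),
\end{align}
and differentiation gives
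\begin{align*}
\partial_TK=Q+\frac1{1+\la},\qquad(\la-a)\,\partial_\la K=TQ-2K+\frac{Q+T}{1+\la}.
\end{align*}
At the zero we have $K=-K_0/G$. Together with $K_0'=aK_0+1+T$ this yields $(\la-a)\partial_\la D=K_0P_1/G$ and $T\partial_TD=K_0P_2/G$, where
\begin{align*}
P_1=(z-\al)(1+\zeta)+2+\eta(1+2\zeta),\qquad P_2=z+\gamma+\eta(1+\zeta).
\end{align*}
If $P_1\ne0$, the zero is simple and $\mathrm d\la/\mathrm dT=(\al-z)P_2/(T^2P_1)$. Both claims thus follow once $\Phi:=\re\big((\al+z)P_1\overline{P_2}\big)$ is shown to be positive. Expanding with $b^2+Sr=r$, we find
\begin{align*}
\Phi={}&2\nu^2+Sm+\gamma\big(2\al-(1+b)m\big)\\
&+\eta\big(2\al(1+b-S)+\gamma(\al+2\al b+2S)-3S-g\al^2\big)+\eta^2\big(S+\al(g+b+r)\big).
\end{align*}
Let $w=\al^2/(e^\al-1-\al)$, so that $1/w=\int_0^1(1-\theta)e^{\al\theta}\dd\theta$. Since $\int_0^1e^{\al\theta}\dd\theta\ge2/w$, we have $K_0\ge T(2+T)/w$. With $(1+T)(1+b)\le(2+T)(1+r)$ we get $\gamma(1+b)\le w(1+r)$. Dropping nonnegative terms and using $\eta^2-3\eta\ge-\frac94$, we arrive at
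\begin{align}\label{Phi}
\Phi\ge2\nu^2+S(m-\tfrac94)-w(1+r)m-g\,j,\qquad j:=\al\eta(\al-\eta)_+ .
\end{align}
\step{Bounds for $w$} The function $w$ decreases in $\al$, takes values in $(0,2)$, and satisfies
\begin{align}\label{Boundw}
w\al^2\le4(2-w),\qquad w\al^2\le6,\qquad w<0.52\quad\text{for }\al\ge\pi .
\end{align}
The last bound follows by evaluation at $\pi$. For the others we keep five terms of the series $1/w=\sum_{n\ge0}\al^n/(n+2)!$. This gives $8/w-4-\al^2\ge\frac{\al}{90}(\al^3+6\al^2-60\al+120)$, which is positive because $\al^3+6\al^2$ lies above its tangent $63\al-108$. By the inequality of arithmetic and geometric means it also gives $1/(w\al^2)\ge2/\sqrt{1440}+2/\sqrt{720}+1/24>1/6$.

\step{Modulus and argument} At the zero, \eqref{IdQ} reads
\begin{align}\label{Root}
1-e^{\al-z}=\frac{(T+z)(\al-z)(\al-\eta-z)}{\eta\,(T+\al)}.
\end{align}
If $\eta<\al$, taking the modulus gives $\eta\le\varpi m/(e^\al-1)$ with $\varpi=|T+z|/(T+\al)$. Therefore
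\begin{align}\label{Boundj}
j\le\frac{\al^3}4,\qquad j\le\frac{\varpi\,\al^2m}{e^\al-1}\le\varpi\,w\,m,\qquad\varpi\le\max\{1,\nu/\al\}.
\end{align}
If $\nu+\varphi\le\pi$, the integrand in \eqref{DefK} would have negative imaginary part. Hence $\nu>\pi/2$. Put $\vartheta=\arctan(\nu/\al)$, $\vartheta'=\arg(\al-\eta+\iu\nu)\in(\vartheta,\pi)$, and $\chi=\arg(1-e^{\iu\nu-\al})\in(-\frac\pi2,\frac\pi2)$. The angle $\chi$ has the sign of $-\sin\nu$. The argument of \eqref{Root} gives
\begin{align*}
\nu=\pi-\varphi+\vartheta+\vartheta'+\chi+2\pi n\qquad\text{with }n\in\mathbb Z .
\end{align*}
A negative $n$ would imply $\nu<\frac\pi2+\chi<\pi$, hence $\chi<0$ and $\nu<\frac\pi2$. So $n\ge0$. For $\frac\pi2<\nu<\pi$ we have $|\chi|\le\tan|\chi|\le e^{-\al}(\pi-\nu)$, and for $\pi\le\nu\le2\pi$ we have $\chi\ge0$. This proves
\begin{align}\label{Arg}
\nu+\varphi>\pi+2\vartheta-e^{-\al}(\pi-\nu)_+,\qquad 2\vartheta\ge\tfrac\pi2\min\{1,\nu/\al\},
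\end{align}
where the first bound is trivial for $\nu>2\pi$ and the second is the concavity of $\arctan$.

Suppose that $\nu\le\pi$. Then \eqref{Arg} gives $2\vartheta<\varphi<\frac\pi2$, so $\al>\nu>\frac\pi2$. It follows that $\al>\pi$, because otherwise \eqref{Arg} would give $\varphi>\frac\nu2+\frac12(\pi-\nu)=\frac\pi2$. Hence three cases remain.

\step{Case $\nu>\pi$ and $\nu\ge\al$} By \eqref{Arg} we have $\nu>\frac32\pi-\varphi\ge\pi+\cos\varphi$, so $\nu^2\ge\pi^2+(2\pi+1)(1-S)$. We claim that $j\le0.6\,(2-w)\nu^2$. For $\al\le\pi$, \eqref{Boundw} gives $2\al^2\le(2-w)(\al^2+4)$, and thus $j\le\al^3/4\le5.5\,(2-w)$. For $\al>\pi$, \eqref{Boundj} gives $j\le2\al\nu^3/(e^\al-1)$, and together with $j\le\al^3/4$ we get
\begin{align*}
j^3\le\frac{\al^5\,\nu^6}{(e^\al-1)^2}\le\frac{\pi^5\,\nu^6}{(e^\pi-1)^2}\le(0.86\,\nu^2)^3 .
\end{align*}
Since $2-w>1.48$ in this range, the claim follows.

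From \eqref{Boundw} we also obtain $2\nu^2-wm\ge(2-w)(\nu^2-4)$ and $wrm=S(w+w\al^2/\nu^2)\le2S$. Moreover, $g\nu^2=\nu^2+S+2\nu\sin\varphi\cos\varphi\le\nu^2+S+\frac14S\nu^2+4(1-S)$. Inserting these bounds into \eqref{Phi} gives
\begin{align*}
\frac{\Phi}{2-w}&\ge\nu^2-4+\tfrac12S(\nu^2-\tfrac{17}4)-0.6\,g\nu^2\ge0.4\,\nu^2+0.35\,S\nu^2-6.4-0.325\,S\\
&\ge(1-S)\big(0.4\,(\pi+1)^2-6.4\big)+S\big(0.75\,\pi^2-6.725\big)>0 .
\end{align*}
\step{Case $\pi<\nu<\al$} Let $\theta=\nu/\al<1$. The two negative terms in \eqref{Phi} add up to at most
\begin{align*}
2(1+b+r)\,wm\le12\Big(1+\frac1{2\pi}+\frac1{\pi^2}\Big)(1+\theta^2)<15.2\,(1+\theta^2).
\end{align*}
The positive terms are at least $2\nu^2+17S$. By \eqref{Arg} and $\varphi\le\frac\pi2\sqrt S$ we have $\nu+\frac\pi2\sqrt S>\pi(1+\theta/2)$, so the Cauchy--Schwarz inequality yields
\begin{align*}
2\nu^2+17S\ge\frac{\pi^2(1+\theta/2)^2}{1/2+\pi^2/68}>15.2\,(1+\theta^2).
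\end{align*}
\step{Case $\pi/2<\nu\le\pi<\al$} By \eqref{Arg}, the number $Y=\al\sin\varphi\ge2\al\varphi/\pi$ satisfies $Y\ge\nu+1.9\,(\pi-\nu)$. The positive terms in \eqref{Phi} are therefore at least
\begin{align*}
2\nu^2+Y^2\ge\frac{(0.9\,\nu+Y)^2}{1.405}\ge\frac{(1.9\,\pi)^2}{1.405}>25 .
\end{align*}
Furthermore, $1/\varpi=\cos\varphi+Y/\nu\ge1+\cos\varphi$ and $g=1+r+2\sqrt r\cos\varphi\le(1+r)(1+\cos\varphi)$. The negative terms thus add up to at most $2(1+r)wm\le2(1+\nu^{-2})(6+0.52\,\nu^2)$. This function is convex in $\nu^2$ and less than $25$ at both $\nu=\frac\pi2$ and $\nu=\pi$. Hence $\Phi>0$ in all cases.
\end{proof}

\subsection{The stability threshold}

\begin{theorem}\label{Thm:Threshold}
For $0<\delta<2$ there is $c_*\in(0,\infty)$ such that the wave is exponentially stable for $\tau|\Om|>c_*$ and unstable for $\tau|\Om|<c_*$. As $\tau|\Om|$ decreases to zero, the number of unstable eigenvalues is nondecreasing and tends to infinity. Moreover, \eqref{Asymp} holds.
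\end{theorem}
\begin{proof}
\step{Counting zeros} Let $n(T)$ be the number of zeros of $D(\cdot,T)$ with $\re\la>0$, counted with multiplicity. By Rouch\'e's theorem and Lemma \ref{Lem:Cross}, the values of $T$ with an imaginary zero are isolated, $n$ jumps upwards at each of them, and $n$ is constant in between. Since $\La\to1$ as $T\to0$, Theorem \ref{Thm:Global} and Lemma \ref{Lem:Lin} give $n=0$ for small $T$.

For large $T$ we argue as in \cite[Lemma 3]{HN23}. Formula \eqref{DefK} implies
\begin{align}\label{LargeT}
\frac{K(\la,T)}{K_0(T)}=\frac{e^{-\la T}}{(1+\la)(1-\la/a)^2}+O(Te^{-aT})
\end{align}
uniformly for bounded $T\re\la$. Hence $D(z/T,T)/K_0\to1/G+e^{-z}$ locally uniformly. The limit vanishes at $z\in\ln G+\iu\pi(1+2\mathbb Z)$, so $n(T)\to\infty$ by Hurwitz's theorem.

Thus $T_*=\inf\{T:n(T)>0\}$ is positive and finite. For $T<T_*$ there is no zero with $\re\la\ge0$, and for $T>T_*$ we have $n>0$. The stability claims follow from Lemma \ref{Lem:Lin} with $c_*=2\ka/(\delta K_0(T_*))$.

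\step{Asymptotics} For large $T$ let $\omega_T$ be the first positive zero of $\omega\mapsto\im K(\iu\omega,T)$. Since $K(z/T,T)/K_0\to e^{-z}$ together with all derivatives, $\omega_T$ is continuous in $T$ and $T\omega_T\to\pi$. By \eqref{LargeT},
\begin{align*}
\delta_1(T):=-\frac{2K(\iu\omega_T,T)}{K_0(T)}=2-\frac{\pi^2(2+a^2)}{(aT)^2}\big(1+o(1)\big).
\end{align*}
Each $\delta$ slightly below $2$ equals $\delta_1(T)$ for some large $T$. Then $\iu\omega_T$ is a zero of $D$, so $T_*\le T$. Conversely, Theorem \ref{Thm:Global} shows that $T_*\to\infty$ as $\delta\uparrow2$. At $T_*$ there is a zero $\iu\omega$ with $\omega\ge\omega_{T_*}$. The modulus of the main term in \eqref{LargeT} decreases in $\omega$, so $\delta\le\delta_1(T_*)+O(T_*e^{-aT_*})$. The two bounds give $(2-\delta)(aT_*)^2\to\pi^2(2+a^2)$, and \eqref{Asymp} follows from $\ln(1/c_*)=aT_*+O(1)$.
\end{proof}

\subsection{Coexistence of stable waves and oscillations}

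It is natural to ask whether the stability is global whenever $\tau|\Om|>c_*$. The answer is negative. The reason is the gap between the constants $3/2$ and $\pi/2$ that is familiar from scalar delay equations \cite{Yor70,ILT02}.

\begin{theorem}\label{Thm:Coex}
There are parameters for which the wave is exponentially stable but some solution with the same forcing and increasing initial data does not converge to it.
\end{theorem}
\begin{proof}
We fix $g\in(\frac32,\frac\pi2)$ and set $G=g/T$. We first choose $T$ small and then $a$ large. The value of $v$ is determined by \eqref{DefT}.

\step{A reduced equation} For $Y>0$ consider
\begin{align}\label{Reduced}
\zeta'(s)=Y+s-\zeta(s)-G\,M(s-T),\qquad\zeta(0)=0,\qquad M(s)=\max_{[0,s_+]}\zeta .
\end{align}
As $T\to0$, the function $\zeta(T\theta)/T$ converges in $C^1([0,3])$, uniformly for $Y\le1$, to the solution of $\tilde\zeta'=Y-g\tilde M(\theta-1)$. The latter has slope $Y$ on $[0,1]$ and slope $Y(1-g(\theta-1))$ on $[1,2]$. It attains its maximum $Y(1+\frac1{2g})$ at $\theta=1+1/g$ and decreases afterwards. For $\theta\ge2+1/g$ its slope is $-U$ with $U=(g-\frac12)Y$.

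Let $Y\in[Y_1,1]$ with $Y_1>0$, and let $T$ be small. Then $\zeta<M$ on $[2T,3T]$, and at $s=3T$ we have $M-\zeta=O(T)$ and $\zeta'=-U+o(1)<0$. From there on $\zeta''=1-\zeta'$ holds until $\zeta$ returns to $M$. This happens at a time $S(Y)>6T$, because $\zeta'$ stays negative for a time close to $\ln(1+U)$. The ODE conserves $\zeta+\zeta'+\ln(1-\zeta')$, so $\zeta'(S)=R(U)+o(1)$, where $R(U)\in(0,1)$ solves
\begin{align*}
R+\ln(1-R)=-U+\ln(1+U).
\end{align*}
The function $R$ is increasing with $R(U)/U\to1$ as $U\to0$. Since $g-\frac12>1$, we can fix $Y_1\in(0,1)$ with $R((g-\frac12)Y_1)>Y_1$. We then fix $T$ so small that
\begin{align}\label{Return}
Y_1<\zeta'(S(Y))<1\qquad\text{for all }Y\in[Y_1,1].
\end{align}
\step{Stability of the wave} For $\re\la\ge0$ the integral in \eqref{DefK} gives
\begin{align*}
\Big|\frac K{K_0}-\frac{e^{-\la T}}{1+\la}\Big|\le\frac3{K_0}\int_0^Te^{ar}(T-r)\dd r=O(1/a).
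\end{align*}
The function $1+\la+Ge^{-\la T}$ has no zero in this half-plane. Indeed, a zero would satisfy $T|\im\la|\le g<\frac\pi2$, and then the function would have positive real part. By Lemma \ref{Lem:Lin} the wave is exponentially stable for large $a$.

\step{Starting times} Let $\eps=f'=(1+G)v$ and $\eta=a^{-1/2}$. By \eqref{DefT}, $\eps e^{aT}\to2(1+G)$ as $a\to\infty$. Let $z$ solve $z'=\si-z$ and put $Z(s)=\max_{[0,s_+]}z-(1-\ka)$. We take the initial data $x=z(0)+q+\sgn(q+Z(0))$, where $z(0)$ is chosen such that $z'(0)=\eps$. Writing $x=z+q-1+\omega$ and $b=z+q-(1-\ka)$, we find
\begin{align}\label{Omega}
\partial_s\omega=-\omega+\min\{2,(b+\omega)_+/\ka\},\qquad0\le\omega\le2 .
\end{align}
In particular, $\omega=0$ and $x<-\ka$ as long as $q+Z<0$. We call $s_0$ a starting time if
\begin{itemize}
\item $z(s_0)=Z(s_0)+1-\ka$ and $Y:=z'(s_0)/\eps\in[Y_1,1]$,
\item $Z$ is constant on $[s_0-T,s_0]$, and $x(s_0,q)\ge\ka$ whenever $q+Z(s_0)>\eta\eps$.
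\end{itemize}
Clearly $0$ is a starting time.

\step{One cycle} Let $s_0$ be a starting time and $0\le s-s_0\le\max S+1$. The constants below do not depend on $a$ or $s_0$. As long as $\si\ge Z-(1-\ka)$, a particle with $q+Z>0$ cannot leave the phase $x\ge\ka$. Then $Z(s_0)-\eta\eps\le\Pi\le Z$, and Gronwall's lemma for $z'=f-G\Pi-z$ gives $|z'|\le C\eps$. This yields $\si=Z+1-\ka+O(\eps)$, so the proviso holds throughout.

Suppose that $b(s_1)=\eta\eps$ with $s_1\geq s_0$ and that $x<\ka$ on $[s_1,s_1+T+\eta]$. Then $\partial_s\omega\ge a\omega+b/\ka$ and $b\ge\eta\eps-C\eps(s-s_1)$, so
\begin{align*}
\omega(s_1+T+\eta)\ge\frac{\eps\,e^{a(T+\eta)}}{\ka}\Big(\frac{\eta}{2a}-\frac C{a^2}\Big)\ge c\,\eta\,e^{\sqrt a}.
\end{align*}
For large $a$ this contradicts $\omega\le2$. Hence $x(s,q)\ge\ka$ if $q+Z(s-T-\eta)>\eta\eps$.

If $q+Z(s-T+\eta)<0$, then $\omega(s-T+\eta)=0$ and afterwards $\partial_s\omega\le a\omega+C\eps/\ka$. This gives $1+\sgn_\ka x(s,q)\le Cae^{-\sqrt a}\le\eta$. Among these particles only those with $q+Z(s)\ge0$ can have left the negative phase, and their measure is at most $C\eps$. Altogether,
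\begin{align*}
|\Pi(s)-Z(s-T)|\le C\eta\eps .
\end{align*}
Consequently $(z(s_0+\cdot)-z(s_0))/\eps$ solves \eqref{Reduced} up to an error $O(\eta)$, and by Gronwall's lemma it is $O(\eta)$-close to $\zeta$ in $C^1$. The return in \eqref{Return} is transversal and $[Y_1,1]$ is compact. For large $a$, the first time after $s_0+3T$ with $z=Z+1-\ka$ therefore exists, exceeds $s_0+5T$, and is again a starting time. Moreover, $z'(s_0+3T)<0$.

By induction, $z'$ is negative at arbitrarily large times. Convergence to the wave would imply $\si-\si_\TW\to0$ and hence $z'\to v>0$.
\end{proof}

\section{Interface dynamics for small relaxation times}\label{sect:Small}

We return to $I=[0,1]$ and allow any Lipschitz constraint. After rescaling time we can assume $|\dot\ell|\le1$. The initial data are quasi-stationary, that is
\begin{align}\label{Data}
x(0,q)=\si_\ini+q+\sgn(q+Z_\ini),\qquad|\si_\ini-Z_\ini|\le1-\ka,\qquad\ell(0)=\si_\ini+GF(Z_\ini),
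\end{align}
with $\sgn(0)=1$. We set
\begin{align*}
L=a^{-1}\ln(1/\tau),\qquad\bar\si=\si-\tau\dot\ell=\ell-G\Pi,\qquad Z=\mathcal P[\bar\si],\qquad Z(0)=Z_0(0)=Z_\ini .
\end{align*}
The state \eqref{Data} is an equilibrium for constant $\ell$, so we extend all quantities to negative times as constants. We also solve the particle ODE for all $q\in\R$, although only $|q|\le\delta/2$ contributes to $\Pi$.

\subsection{A delayed flow rule}

The limit model corresponds to $\Pi=F(Z)$. At the next order the same law holds with a delay.

\begin{theorem}\label{Thm:Delay}
For any $\delta>0$ and $0<\ka<1$, the following estimates hold for small $\tau$ and all $s\geq0$, with constants that depend only on $\delta$ and $\ka$:
\begin{align}
\Pi(s)&=F(Z(s-L))+O(\tau\ln L),\label{DelayLaw}\\
\big|\{|q|\le\delta/2:|x(s,q)|<\ka\}\big|&=|F(Z(s))-F(Z(s-L))|+O(\tau\ln L),\label{Width}\\
|\si-\si_0|+|\xi-\xi_0|+|Z-Z_0|&=O(\tau L).\label{Rate}
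\end{align}
\end{theorem}
\begin{proof}
Let $\eps=\tau L^2$ and $A=(1+1/a)\ln(1+2L^2)$. We work on a time interval $(-\infty,s^*]$ on which
\begin{align}\label{Hyp}
|\bar\si(s)-\bar\si(s')|\le\eps\qquad\text{for }|s-s'|\le L .
\end{align}
This is true for $s^*=0$, and the same bound follows for $Z$. Each statement below has a mirror image with the two phases interchanged, which we use without comment.

\step{Single particles} Duhamel's formula and \eqref{Hyp} give
\begin{align}\label{Repr}
\Big|x(s,q)-\bar\si(s)-q-\int_0^\infty e^{-r}\sgn_\ka x(s-r,q)\dd r\Big|\le2\eps .
\end{align}
With $w=x+\ka$, $b=\bar\si+q-(1-\ka)\le q+Z$ and $\tilde b=b+\tau\dot\ell$ we have $w\ge b-2\eps$ and
\begin{align}\label{ODEw}
w'=\tilde b-w\quad\text{for }w\le0,\qquad w'=\tilde b+aw\quad\text{for }0\le w\le2\ka .
\end{align}
At $x=\ka$ we have $\partial_sx\ge q+Z-\tau$. A particle is therefore trapped in $x\ge\ka$ as long as $q+Z\ge\tau$.

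\step{Switching} Call $s_1$ a contact time if $\bar\si(s_1)=Z(s_1)+1-\ka$. Suppose that $\eta\ge2\tau$ is such that
\begin{align}\label{OneSided}
\bar\si\ge\bar\si(s_1)-\eta+2\tau\quad\text{on }[s_1-A,s_1]\quad\text{for each contact time }s_1 .
\end{align}
We claim that
\begin{align}\label{Switch}
q+Z(s)>\eta\implies x(s,q)>-\ka,\qquad\quad q+Z>\eta\text{ on }[s-L,s]\implies x(s,q)\ge\ka .
\end{align}
If $q+Z>\eta$ at all times before $s$, the particle has been trapped from the start. Otherwise, the last time $s_1<s$ with $q+Z(s_1)=\eta$ is a contact time, and $b(s_1)=\eta$. On $[s_1-A,s_1]$ we thus have $b\geq2\tau$, $\tilde b\ge\tau$ and $w\ge-2\eps$. By \eqref{ODEw}, $w$ reaches $0$ within the time $\ln(1+2L^2)$, and it reaches $2\eps/a$ within the further time $a^{-1}\ln(1+2L^2)$. So $w(s_1)\ge2\eps/a$. On $[s_1,s_1+L]$ we have $\tilde b\ge-\eps$ and hence
\begin{align*}
w(s')\ge\min\big\{2\ka,\;\tfrac\eps a\big(1+e^{a(s'-s_1)}\big)\big\}.
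\end{align*}
Since $\eps e^{aL}=L^2$, the particle has reached $x\ge\ka$ by the time $s_1+L$ and is then trapped. This proves \eqref{Switch}.

\step{Improved one-sided bound} By \eqref{Hyp}, condition \eqref{OneSided} holds with $\eta=2\eps$. Let $s_1$ be a contact time. If $|q+Z(s_1)|>4\eps$, then \eqref{Switch} shows that $\sgn_\ka x$ is constant on $[s_1-L,s_1]$. All other particles satisfy $\tilde b\ge-6\eps$ there. Their value $w$ increases whenever $6\eps/a<w\le2\ka$, so $\sgn_\ka x$ can drop by at most $6\eps/(a\ka)$. These particles have measure $8\eps$, and hence $\Pi(s_1)\ge\Pi(s)-C\eps^2$. As $\eps^2=o(\tau)$, we obtain
\begin{align}\label{Upper}
\bar\si(s_1)-\bar\si(s)\le\tau(s_1-s+1)\qquad\text{for }s_1-L\le s\le s_1 .
\end{align}
Thus \eqref{OneSided} and \eqref{Switch} hold with $\eta=\tau(A+3)$, and we keep this value from now on. If $s'<s$ and $Z(s')<Z(s)$, the first time after $s'$ at which $Z$ reaches the level $Z(s)$ is a contact time. So \eqref{Upper} and $\bar\si(s')\le Z(s')+1-\ka$ also give
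\begin{align}\label{LipZ}
|Z(s)-Z(s')|\le\tau(|s-s'|+1)\qquad\text{for }|s-s'|\le L .
\end{align}
\step{The delay} On $[s-2L,s]$ the function $\bar\si-Z$ varies by at most $4\eps$ and cannot attain both values $\pm(1-\ka)$. By symmetry we may assume that $Z$ is nondecreasing there. Then \eqref{Switch} shows
\begin{align*}
x(s,q)\ge\ka\ \text{ if }q+Z(s-L)>\eta,\quad x(s,q)>-\ka\ \text{ if }q+Z(s)>\eta,\quad x(s,q)\le-\ka\ \text{ if }q+Z(s)<-\eta .
\end{align*}
Now let $q+Z(s-L)<-2\eta$. By \eqref{LipZ} we have $q+Z<-\eta$ on $[s-2L+A,s-L+A]$, so $w(s-L+A)\le0$. Up to time $s$ we have $\tilde b\le\tau L$, and \eqref{ODEw} yields
\begin{align*}
w(s)\le\frac{\tau L}a\,e^{a(L-A)}\le\frac1{aL}.
\end{align*}
The particles of this kind with $w(s)>0$ have measure $O(\tau L)$, so they contribute $O(\tau)$ to $\Pi(s)$. Since $\eta=O(\tau\ln L)$, we have proved \eqref{DelayLaw} and \eqref{Width}.

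\step{Conclusion} By \eqref{DelayLaw}, \eqref{LipZ} and $\bar\si=\ell-G\Pi$, the bound \eqref{Hyp} holds with $C\tau L\le\eps/2$ in place of $\eps$. By continuity we can take $s^*=\infty$, and \eqref{Repr} improves to $O(\tau L)$. Finally, the characterization of $\mathcal P$ shows $Z+GF(Z)=\mathcal P[\bar\si+GF(Z)]$. The input equals $\ell+G(F(Z)-\Pi)=\ell+O(\tau L)$. Comparison with \eqref{Limit} gives $Z-Z_0=O(\tau L)$, and \eqref{Rate} follows.
\end{proof}

\paragraph{Remark} The rate in \eqref{Rate} is optimal for every $\delta$. Indeed, we have $Z_0=\mathcal P[\si_0]$. A uniform bound $\si-\si_0=o(\tau L)$ would therefore give $Z-Z_0=o(\tau L)$, and \eqref{DelayLaw} would imply $\xi_0(t)-\xi_0(t-\tau L)=o(\tau L)$. This fails wherever $\dot\xi_0\ne0$.

\subsection{Modulated waves and stick-slip cycles}

\begin{theorem}\label{Thm:Regimes}
Let $0<t_0<t_1$, and let $\ell$ be of class $C^3$ with $\dot\ell>0$ near $[t_0,t_1]$. Assume that $\si_0-Z_0<1-\ka$ shortly before $t_0$, and that $\si_0-Z_0=1-\ka$ and $0<\xi_0<1$ on $[t_0,t_1]$. Then the following holds for small $\tau$.
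\begin{enumerate}
\item Let $\delta>2$. For $t\in[t_0+\tau L^3,t_1]$, let $x_\TW$ be the wave whose forcing is tangent to $f$ at $t$. Then
\begin{align*}
\|x(t)-x_\TW(t)\|+|\dot\si(t)-\dot\si_0(t)|+|\dot\xi(t)-\dot\xi_0(t)|\le C\tau L^4 .
\end{align*}
\item Let $\delta<2$. There are times $t^{(0)}<\dots<t^{(N)}$ with $t^{(0)}=t_0+O(\tau L)$ and $t^{(N)}\ge t_1$ such that, uniformly in $n<N$ and $t^{(n)}\le t\le t^{(n+1)}$,
\begin{align*}
t^{(n+1)}-t^{(n)}&=(1+2/\delta)\,\tau L+O(\tau\ln L),\\
\xi(t)-\xi(t^{(n)})&=-\frac{\dot\ell(t^{(n)})}{\delta}\,\min\big\{(t-t^{(n)}-\tau L)_+,\;\tau L\big\}+O(\tau\ln L).
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
Near $[t_0,t_1]$ we have $F(Z)=Z$ by \eqref{Rate}. By \eqref{Switch}, the particles with $|q|>\delta/2$ satisfy $\sgn_\ka x=\sgn q$. So the extended state solves \eqref{Fast} on $\R$.

\step{Case $\delta>2$, bound for the phase} Let $\bar s=t/\tau$. The wave has $v=\tau\dot f(t)/(1+G)$, which is of order $\tau$. Hence $T=O(L)$, $\La=O(1/\tau)$, and $\bar y=1-\ka+O(\tau L)$. On $[\bar s-L^3,\bar s]$ we have $|f-f_\TW|\le C\tau^2(\bar s-s)^2$. Together with $(1+G)\si_0=\ell+G(1-\ka)$ and \eqref{Rate} this gives
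\begin{align*}
y=q+\bar\si+O(\tau L)=q+Z+1-\ka+O(\tau L).
\end{align*}
Let $X_0(y)=y+\sgn(y-1+\ka)$. If $|y-1+\ka|\ge C\tau L$, then \eqref{Switch} and \eqref{LipZ} show that the particle has been in the phase $\sgn(y-1+\ka)$ for at least the time $aL$. Since $e^{-aL}=\tau$, the improved form of \eqref{Repr} gives $x=X_0(y)+O(\tau L)$. For all other particles it gives $|x-y|\le1+O(\tau L)$. By \eqref{Slope}, the profile $X(y)$ has the same two properties. So $x$ and $X(y)$ both lie between $X_0(y-C\tau L)$ and $X_0(y+C\tau L)$, which implies $\|h\|\le2C\tau L$.

\step{Case $\delta>2$, contraction} By \eqref{Slope}, $X'\le2$ outside an interval of length $O(\tau L)$. Since $y$ grows with speed $v$ and $h=O(\tau L)$, each particle has $X'(y+h)>2$ for a time $O(L)$ only. There is hence $L'=O(L)$ with $\int_{s-L'}^s\mathrm ds'/X'(y+h)\ge1$ for all particles. Variation of constants in \eqref{Phase} gives
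\begin{align*}
\|h(s)\|\le\Big(G+\frac{1-G}e\Big)\sup_{[s-L',s]}\|h\|+\sup_{[s-L',s]}|f-f_\TW| .
\end{align*}
The first factor is less than $1$. Iterating $O(L)$ times we get $\|h(\bar s)\|=O(\tau^2L^4)$, and thus $\|x-x_\TW\|\le\La\|h\|=O(\tau L^4)$.

The state is strictly increasing in $q$, so $\Pi$ is differentiable. Using $\partial_sx=vX'(y+h)+u-h$ and \eqref{BV}, we find at time $\bar s$ that
\begin{align*}
\Pi'-v=v\int\big(\rho(y+h)-\rho(y)\big)\dd y+\frac1{2\ka}\int_{|x|<\ka}(u-h)\dd y=O(\tau^2L^4).
\end{align*}
Therefore $\dot\xi=-\dot\ell/(2+\delta)+O(\tau L^4)=\dot\xi_0+O(\tau L^4)$. The bound for $\dot\si$ follows from \eqref{MeanField}.

\step{Case $\delta<2$} Call a contact time $s_n$ a starting time if $Z$ is constant on $[s_n-L,s_n]$. Shortly before $t_0$ we have $\si_0-Z_0=1-\ka-\ell(t_0)+\ell(t)$, and after $t_0$ the function $Z_0$ grows at a positive rate. By \eqref{Rate}, $Z$ is therefore constant from a fixed time before $t_0$ until a first contact at $t_0+O(\tau L)$. This contact is our first starting time.

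Given a starting time $s_n$, we write $s=s_n+L\theta$. Let $\zeta(\theta)$ and $M(\theta)$ be the increments of $\bar\si$ and $Z$ since $s_n$, both divided by $\tau L\,\dot\ell(\tau s_n)$. With $\eta=L^{-1}\ln L$, the law \eqref{DelayLaw} becomes
\begin{align*}
\zeta(\theta)=\theta-G\,M(\theta-1)+O(\eta)\quad\text{for }0\le\theta\le2+G,\qquad M(\theta)=\max_{[0,\theta_+]}\zeta\quad\text{for }-1\le\theta\le2+G .
\end{align*}
On $[0,1]$ both $\zeta$ and $M$ equal $\theta+O(\eta)$. On $[1,2]$ we get $\zeta=1-(G-1)(\theta-1)+O(\eta)$. Since $G>1$, it follows that $M=1+O(\eta)$ on $[1,2]$ and $\zeta<M$ on $[1+C\eta,2]$. From $\theta=2$ until the next contact, $M$ is constant and $\zeta=\theta-G+O(\eta)$. That contact hence occurs at $\theta=1+G+O(\eta)$. At this moment $Z$ has been constant for a time $(G-O(\eta))L>L$, so the contact is a starting time $s_{n+1}$.

The definition of a starting time contains no error term, so the constants do not grow with $n$. The claims follow with $t^{(n)}=\tau s_n$ from \eqref{DelayLaw} and $M(\theta)=\min\{\theta_+,1\}+O(\eta)$.
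\end{proof}

\paragraph{Remark} For $\delta<2$ the interface moves, to leading order, with speed $\dot\ell/\delta$ for the time $\tau L$ and then rests for the time $2\tau L/\delta$. Its mean speed is the value $\dot\ell/(2+\delta)$ of the limit model. By \eqref{Width}, its width grows linearly from $0$ to $\dot\ell\,\tau L/\delta$ in each cycle, shrinks linearly to $0$, and stays there until the next cycle begins. This is a quantitative form of the breathing observed numerically in \cite{HN23}.

\subsection*{List of symbols}
{\small
\begin{tabular}{lll}
$f$, $\xi$ & forcing and interface position & Equation \eqref{MeanField}\\
$a$, $G$ & spinodal growth rate and feedback gain & below \eqref{MeanField}\\
$\mathcal P$, $F$ & play operator and projection onto $[-\delta/2,\delta/2]$ & Section \ref{sect:Limit}\\
$s$, $q$, $\Pi$ & fast time, scaled label, scaled interface position & Equation \eqref{Fast}\\
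$X$, $v$, $T$, $\La$ & profile, scaled speed, passage time, maximal slope & Equations \eqref{Slope}, \eqref{DefT}\\
$h$, $u$ & perturbations of the phase and of the mean-field & Lemma \ref{Lem:Phase}\\
$K$, $D$ & functions in the eigenvalue condition & Equation \eqref{DefK}\\
$L$, $\bar\si$, $Z$ & delay, input and output of the play operator & Section \ref{sect:Small}
\end{tabular}}

\end{document}
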